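# Exact compositionality criteria for probabilistic process combinators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gebler, Larsen and Tini proved that the standard operators of probabilistic process algebra are uniformly continuous with respect to the discounted bisimilarity metric. Later rule formats give sufficient conditions for further operators. We give conditions that are also necessary. For every probabilistic GSOS context and every discount factor, we determine the least bound on the distance between composed processes that follows from the rule targets and the tested arguments. For specifications with finitely many operators and targets, we then characterize the operators that stay Lipschitz continuous, and those that stay uniformly continuous, when labels and premises are changed and rules that copy nothing are added. Both properties are decidable, with or without discount. Without discount, the criterion covers operators that make an infinite expected number of copies of their argument. Uniform continuity in one given specification is, in contrast, undecidable.

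## 1. Introduction

A bisimulation metric measures how far apart two probabilistic processes behave [DGJP04, DCPP06]. To use it compositionally, one must know how much a context can amplify the distance between its components. Gebler, Larsen and Tini [GLT16] proposed uniform continuity as the property to require of an operator, and examined the standard operators one by one. Non-recursive operators are non-expansive. Iteration and replication are Lipschitz continuous when the discount factor $\lambda$ is below $1$. The copy operator is then uniformly continuous but not Lipschitz. Their conclusion asks for a theory that derives such facts from the SOS rules.

Gebler and Tini developed one half of that theory for the probabilistic GSOS (PGSOS) format. In [GT14] they bound the undiscounted distance by counting the copies that a context makes of its arguments. In [GT15, GT18] they compute a Lipschitz factor for each finite number of steps and obtain formats for Lipschitz and uniform continuity. These conditions are sufficient. To our knowledge no converse has been proved, and for $\lambda=1$ they all require a bounded expected number of copies, so they certify only Lipschitz operators. The recent decision procedure of [FKPB26] concerns a different question, the continuity of the distance in the transition probabilities of a finite Markov chain.

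We supply the other half. Call an operator *robustly* uniformly continuous, or robustly Lipschitz, if it keeps this property when the labels and premises of the rules are changed and rules that copy nothing are added (Definition 2.2). The paper contributes the following.

1. For every context and every $\lambda\in(0,1]$, we identify the optimal distance bound, among those that ignore action labels, with the value of a reachability problem. One specification attains all these bounds at once (Section 3).
2. We compute the exact robust Lipschitz factors for every $\lambda$. For $\lambda<1$ we find the slowest possible modulus of continuity, which is a negative power of $\log(1/\epsilon)$ (Section 4).
3. Our main result is a decidable necessary and sufficient condition for robust uniform continuity at $\lambda=1$ (Theorem 5.2). The non-robust question is undecidable (Theorem 5.6).
4. We recover the continuity results of [GLT16], correct its discounted bounds for interleaving and replication, and exhibit uniformly continuous operators that are not Lipschitz at $\lambda=1$ (Section 6).

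## 2. Preliminaries

### 2.1 Specifications and bisimulation metric

We use the setting of [GLT16]. A PGSOS rule [BIM95, Bar04] has the form

$$\frac{\{x_i\xrightarrow{a_{i,k}}\mu_{i,k}\}\qquad\{x_i\not\xrightarrow{b_{i,l}}\}}{f(x_1,\dots,x_n)\xrightarrow{a}\theta}$$

with finitely many premises. Its *target* $\theta$ is built from the *derivative variables* $\mu_{i,k}$ and Dirac distributions $\delta(t)$ by operators and finite convex combinations. We write $\theta\oplus_q\theta'$ for $q\theta+(1-q)\theta'$. A specification (PTSS) has countably many actions, and finitely many rules for each operator and conclusion label. A *disjoint extension* adds new operators and rules for those operators only.

We read a target as a finite distribution over terms, its *outcomes*. Here $\delta(t)$ is the term $t$, a variable $\mu_{i,k}$ is a leaf, sums are mixtures, and operators form independent products. To instantiate $\theta$, one draws an outcome and samples each occurrence of a derivative variable independently. An *occurrence of argument $i$* is an occurrence of $x_i$ or of some $\mu_{i,k}$.

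Let $\mathbf K$ be the Kantorovich lifting. Put $\mathbf d_0=0$. Let $\mathbf d_{k+1}(s,s')$ be the least $e$ such that each transition $s\xrightarrow{a}\pi$ is matched by some $s'\xrightarrow{a}\pi'$ with $\lambda\mathbf K(\mathbf d_k)(\pi,\pi')\le e$, and conversely. It is $1$ if $s$ and $s'$ enable different actions. The pseudometrics $\mathbf d_k$ increase to the bisimilarity metric $\mathbf d$ [vB12].

The *modulus* of a term $t(x_1,\dots,x_n)$ in a PTSS $P$ is

$$\omega^P_t(\vec e)=\sup\{\mathbf d(t[\vec s],t[\vec s\,'])\mid \mathbf d(s_i,s'_i)\le e_i\text{ for all }i\}.$$

As in [GLT16], the arguments may come from any disjoint extension of $P$. An operator is *uniformly continuous* if its modulus tends to $0$ as $\vec e\to0$. It is *Lipschitz* if its modulus is $O(\sum e_i)$.

### 2.2 Frames

**Definition 2.1.** A *frame* $F$ over a signature $\Sigma$ assigns to each $f\in\Sigma$ a set $I_f$ of *testable* arguments and a countable set $\Theta_f$ of targets. The derivative variables of these targets must belong to testable arguments. A PTSS over a signature containing $\Sigma$ *conforms* to $F$ if every rule for an $f\in\Sigma$ has premises on $I_f$ only, and has a target that is closed or lies in $\Theta_f$.

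Every PTSS conforms to its own frame, formed by its tested arguments and its targets. A frame is *finite* if it has finitely many operators and targets. The targets $f(\xi_1,\dots,\xi_n)$ with $\xi_i\in\{\delta(x_i),\mu_{i,1}\}$ are the *static* targets of $f$.

**Definition 2.2.** A frame is *saturated* if all arguments are testable and each $\Theta_f$ contains the static targets of $f$. An operator has a property *robustly* in a saturated frame if it has that property in every conforming PTSS. For an operator of a PTSS, we use the least saturated frame containing the frame of that PTSS.

## 3. Distance between composed processes

### 3.1 Weighted terms

Fix a frame $F$ and $\lambda\in(0,1]$. A *weighted term* is a term over $\Sigma$ with numbers in $[0,1]$ in place of variables. We call these numbers its *leaves*. A leaf $e$ stands for a pair of processes at distance at most $e$.

**Definition 3.1.** The *moves* $u\Rightarrow\rho$, from a weighted term to a finitely supported distribution of weighted terms, are generated as follows.

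- (M0) $u\Rightarrow\delta(0)$ for every $u$.
- (M1) $e\Rightarrow\rho$ if $\rho$ is a distribution on $[0,1]$ with mean at most $e/\lambda$.
- (M2) $f(\vec u)\Rightarrow\theta[u_i/x_i,\rho_{i,k}/\mu_{i,k}]$ if $\theta\in\Theta_f$ and $u_i\Rightarrow\rho_{i,k}$ for each $\mu_{i,k}$ in $\theta$.

The leaf $1$ is *broken*, and $f(\vec u)$ is broken if $u_i$ is broken for some $i\in I_f$. Put $W_0=0$ and

$$W_{k+1}(u)=\begin{cases}1&\text{if $u$ is broken,}\\ \lambda\sup_{u\Rightarrow\rho}\mathbb E_\rho W_k&\text{otherwise.}\end{cases}$$

The increasing limit $W=\sup_kW_k$ satisfies the same equation with $W$ on both sides.

We say that $u$ *$k$-covers* $(s,s')$ if $s$ and $s'$ arise from $u$ by replacing each leaf $e$ by closed terms $r$ and $r'$, respectively, with $\mathbf d_k(r,r')\le e$.

### 3.2 The optimal bound

**Theorem 3.2.**

(a) $W_k(u)$ is the supremum of $\mathbf d_k(s,s')$ over all conforming PTSSs and all pairs $(s,s')$ that $u$ $k$-covers.

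(b) Every conforming PTSS $P$ satisfies $\omega_t^P(\vec e)\le W(t[\vec e])$. There is a conforming PTSS $P_F$ with equality for all $t$ over $\Sigma$ and all $\vec e$. If $F$ is finite, then $P_F$ is finite and has two actions.

*Proof. Upper bounds.* Suppose that $u$ is unbroken and $(k+1)$-covers $(s,s')$, and that $s\xrightarrow{a}\pi$. We show by induction on $u$ that there are a transition $s'\xrightarrow{a}\pi'$, a move $u\Rightarrow\rho$, and a coupling of $\rho,\pi,\pi'$ supported on triples $(v,r,r')$ in which $v$ $k$-covers $(r,r')$.

If $u=e<1$, choose $\pi'$ with $\lambda\mathbf K(\mathbf d_k)(\pi,\pi')\le e$ and an optimal coupling of $\pi$ and $\pi'$. Put $v=\mathbf d_k(r,r')$.

If $u=f(\vec u)$, then $u_i$ is unbroken for $i\in I_f$. By induction and symmetry, $s_i$ and $s_i'$ enable the same actions. So the rule used for $s$ applies to $s'$, with each positive premise matched as in the induction hypothesis. If its target is closed, use (M0). Otherwise use (M2): draw one outcome for all three components, and an independent triple for each occurrence of a derivative variable. An occurrence of $x_i$ receives $(u_i,s_i,s_i')$, which is allowed since $\mathbf d_k\le\mathbf d_{k+1}$.

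Induction on $k$ now gives $\mathbf d_k(s,s')\le W_k(u)$ for $k$-covered pairs, and hence the inequality in (b).

*Lower bounds.* The actions of $P_F$ are the natural numbers and $\mathit{fail}$. It has a new constant $z$ with $z\xrightarrow{0}\delta(z)$. For $f\in\Sigma$, $i\in I_f$, $\theta\in\Theta_f$ and all $a_{j,k}\in\mathbb N$ it has the rules

$$\frac{}{f(\vec x)\xrightarrow{0}\delta(z)}\qquad \frac{x_i\xrightarrow{\mathit{fail}}\mu_{i,1}}{f(\vec x)\xrightarrow{\mathit{fail}}\delta(z)}\qquad \frac{\{x_j\xrightarrow{a_{j,k}}\mu_{j,k}\mid\mu_{j,k}\text{ occurs in }\theta\}}{f(\vec x)\xrightarrow{\langle\theta,\vec a\rangle}\theta},$$

where $\langle\cdot\rangle$ is an injective coding into $\mathbb N$. For finite $F$, identify all numerical labels with $0$.

Put $\varphi_0=0$. Put $\varphi_{k+1}(s)=1$ if $s$ enables $\mathit{fail}$, and otherwise let $\varphi_{k+1}(s)$ be the supremum of $\lambda\mathbb E_\pi\varphi_k$ over the transitions $s\xrightarrow{a}\pi$, with $\sup\emptyset=0$. Matching transitions and taking optimal couplings gives, by induction,

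$$|\varphi_k(s)-\varphi_k(s')|\le\mathbf d_k(s,s').$$

Given $u$, $k$ and $\gamma>0$, choose a $k$-step strategy of moves from $u$ with value at least $W_k(u)-\gamma$. It involves finitely many numbers and finitely many instances of (M1). Put $\mathit{ok}_0=\mathit{bad}_0=z$. For each of these numbers $e>0$, add constants $\mathit{ok}_e$ and $\mathit{bad}_e$, each with a $0$-transition to $\delta(z)$. For each instance $e\Rightarrow\rho$ with $0<e<1$, add

$$\mathit{ok}_e\xrightarrow{0}\sum_{e'}\rho(e')\delta(\mathit{ok}_{e'}),\qquad \mathit{bad}_e\xrightarrow{0}\sum_{e'}\rho(e')\delta(\mathit{bad}_{e'}).$$

Finally add $\mathit{bad}_1\xrightarrow{\mathit{fail}}\delta(z)$. Induction on $j$ gives $\mathbf d_j(\mathit{ok}_e,\mathit{bad}_e)\le e$, so $\mathbf d(\mathit{ok}_e,\mathit{bad}_e)\le e$.

Let $v^{\mathit{ok}}$ and $v^{\mathit{bad}}$ be the corresponding instances of a weighted term $v$. By structural induction, each move of the strategy from $v$ is realized by a transition of $v^{\mathit{bad}}$, and $v^{\mathit{bad}}$ enables $\mathit{fail}$ if $v$ is broken. Thus $\varphi_k(u^{\mathit{bad}})\ge W_k(u)-\gamma$. No term reachable from $u^{\mathit{ok}}$ enables $\mathit{fail}$, so $\varphi_k(u^{\mathit{ok}})=0$. Hence $\mathbf d_k(u^{\mathit{ok}},u^{\mathit{bad}})\ge W_k(u)-\gamma$. Equal leaves receive equal pairs, so this proves (b) also when $t$ repeats a variable. ∎

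**Corollary 3.3.** Each $W_k$, and also $W$, is nondecreasing in every leaf and has the following properties.

- *Substitution.* The value does not decrease when a subterm is replaced by a leaf equal to the value of that subterm.
- *Subadditivity.* Split the leaves of $u$ into two sets, and let $u'$ and $u''$ result from setting one set or the other to $0$. Then the value of $u$ is at most the sum of the values of $u'$ and $u''$.

*Proof.* Apply Theorem 3.2(a). Raising a leaf, or replacing a subterm by its value, preserves all covered pairs. Subadditivity is the triangle inequality. The statements for $W$ follow by monotonicity and passage to the limit. ∎

### 3.3 Saturated frames

From here until Section 5.5, $F$ is finite and saturated. A term is then broken exactly when it has a leaf $1$. By the static targets, any subterm can move while the rest of the term stays unchanged. Theorem 3.2 shows that $W(f(\vec e))$ is the least modulus of $f$ valid in all conforming PTSSs, and that $P_F$ attains it.

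Let $\preceq$ be the least relation such that:

- $0\preceq u$ for all $u$, and $e\preceq e'$ for numbers $e\le e'$;
- $f(\vec u)\preceq f(\vec v)$ if $u_i\preceq v_i$ for all $i$;
- $u\preceq f(\vec v)$ if $u\preceq v_i$ for some $i$.

**Lemma 3.4 (Embedding).** If $u\preceq v$, then $W(u)\le W(v)$.

*Proof.* If $u$ is broken, so is $v$. By induction on $\preceq$, each move of $u$ can be coupled with a move of $v$ so that the results are related by $\preceq$. The clause $0\preceq u$ uses (M0), and the last clause uses a static target. Induction on $k$ gives $W_k(u)\le W_k(v)$. ∎

## 4. Lipschitz continuity and the discounted metric

A *position* is a pair $\alpha=(f,i)$ of an operator and an argument index. The *path* $w(o)$ of a leaf or node $o$ is the word of positions leading from the root to $o$. Let $C_w$ be the context whose hole has path $w$ and whose other arguments are $0$. A vector $y$ indexed by positions extends to words by $y(\alpha_1\cdots\alpha_m)=\prod_j y_{\alpha_j}$.

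For $y$ with entries in $[1,\infty]$, define

$$\Phi(y)_{(f,i)}=\max\Big\{1,\ \max_{\theta\in\Theta_f}\ \mathbb E_{t\sim\theta}\sum_o\kappa(o)\,y(w(o))\Big\}.$$

The sum ranges over the occurrences $o$ of argument $i$ in the outcome $t$. We put $\kappa(o)=\lambda$ for occurrences of $x_i$, and $\kappa(o)=1$ for derivative variables. The vectors $L^k=\Phi^k(\vec 1)$ increase to $L$, the least solution of $y\ge\Phi(y)$. Call $\alpha$ a *Lipschitz position* if $L_\alpha<\infty$. For a weighted term with leaves $e_o$, put $\Lambda_y(u)=\sum_oy(w(o))e_o$, with $\infty\cdot0=0$.

The recursion $\Phi$ and the upper bounds in the next theorem are a per-argument version of the analysis in [GT15, GT18]. The new part is that the factors are exact.

**Theorem 4.1.** Let $\lambda\in(0,1]$. Then $W\le\Lambda_L$, and $W\le\Lambda_{L^k}+\lambda^k$ for all $k$. Moreover,

$$\sup_{0<e\le1}W(C_\alpha[e])/e=L_\alpha .$$

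Hence $f$ is robustly Lipschitz if and only if all $L_{(f,i)}$ are finite, and these are its least robust Lipschitz factors. This is decidable when $\lambda$ and the probabilities are rational.

*Proof.* Since $L^k\le L^{k+1}$, induction on the derivation of a move $u\Rightarrow\rho$ gives $\lambda\mathbb E_\rho\Lambda_{L^k}\le\Lambda_{L^{k+1}}(u)$. Also $\Lambda_{L^k}\ge1$ on broken terms. Induction on $k$ yields $W_k\le\Lambda_{L^k}$ and $W\le\Lambda_{L^k}+\lambda^k$.

For the lower bound, put $s(w)=\sup_{0<e\le1}W(C_w[e])/e$. Taking $e=1$ shows $s(w)\ge1$. Let $u$ have nonnegative real leaves $e_o$, and let $\epsilon u$ be $u$ with its leaves multiplied by a small $\epsilon$. Fix numbers $\eta_o\in(0,1]$. In one static move, send each leaf independently to $\eta_o$ with probability $\epsilon e_o/(\lambda\eta_o)$, and to $0$ otherwise. Keep only the events in which exactly one leaf becomes nonzero. Applying Lemma 3.4 and optimizing the $\eta_o$, we get

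$$\liminf_{\epsilon\to0}W(\epsilon u)/\epsilon\ \ge\ \sum_oe_o\,s(w(o)).\tag{4.1}$$

Next let $\alpha=(f,i)$ and $\theta\in\Theta_f$. Move from $C_{w'\alpha w''}[\epsilon]$ by using $\theta$ at the indicated node and static targets elsewhere. Under derivative variables, raise the leaf to $\epsilon/\lambda$. By (4.1),

$$s(w'\alpha w'')\ge\mathbb E_{t\sim\theta}\sum_o\kappa(o)\,s(w'\,w(o)\,w'').\tag{4.2}$$

Call $c$ *good for* $w$ if $s(w'ww'')\ge c\inf_vs(w'vw'')$ for all $w',w''$, where $v$ ranges over all words. The number $1$ is good for every word. If $c_1$ is good for $w_1$ and $c_2$ for $w_2$, then $c_1c_2$ is good for $w_1w_2$. Induction using (4.2) therefore shows that $L^k_\alpha$ is good for $\alpha$. Thus $s(\alpha)\ge L_\alpha$.

Finally, $L_\alpha<\infty$ exactly when the inequalities $y\ge\Phi(y)$, restricted to the positions on which $\alpha$ depends, have a real solution. This is decidable, since the first-order theory of the reals is decidable [Tar51]. ∎

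For $\lambda<1$, the bound $\Lambda_{L^k}+\lambda^k$ shows that every operator of a finite frame is uniformly continuous. This is the argument of [GLT16, GT15]. We can say how slow the continuity may be.

**Theorem 4.2.** Let $\lambda<1$. Let $D$ be the largest number of non-Lipschitz positions on the path of a variable in an outcome of a target. If $D\le1$, every operator is robustly Hölder continuous. If $D\ge2$, then

$$W(f(\epsilon,\dots,\epsilon))=O\big((\log(1/\epsilon))^{-\log_D(1/\lambda)}\big)\qquad(\epsilon\to0).$$

For every $D\ge2$, this order is attained in a finite PTSS with two actions.

*Proof.* The numbers $y_k=\max_\alpha L^k_\alpha$ satisfy $y_{k+1}\le By_k^D$ for some constant $B\ge2$. So $y_k\le B^k$ if $D\le1$, and $y_k\le B^{D^k}$ if $D\ge2$. In Theorem 4.1, take the largest $k$ for which this bound on $y_k$ is at most $\epsilon^{-1/2}$. The resulting estimate $O(\sqrt\epsilon+\lambda^k)$ has the stated order.

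For sharpness, saturate the frame with a binary operator $\mid$ having target $\mu_{1,1}\mid\mu_{2,1}$ and a unary operator $f$ having target $f^D(\mu)\mid f^D(\mu)$. Use these targets at every node in every move. After $k$ moves, $f(\epsilon)$ has $n_k$ leaves, where $n_0=1$ and $n_{k+1}=2n_k^D$. Hence $n_k\ge2^{D^{k-1}}$. Keep the leaves at $\epsilon$ until move $k$, and then send each to $1$ with probability $\epsilon$. This gives

$$W(f(\epsilon))\ge\lambda^k\big(1-(1-\epsilon)^{n_k}\big).$$

Take $k=\lceil\log_D\log_2(1/\epsilon)\rceil+1$, so that $n_k\epsilon\ge1$, and apply Theorem 3.2(b). ∎

## 5. Uniform continuity without discount

Throughout this section $\lambda=1$. Fix $p_*\in(0,\frac12]$ that is at most the probability of every outcome of every target.

### 5.1 The criterion

Let $N_f=\{i\mid L_{(f,i)}=\infty\}$. A *type* is a pair $\tau=(f,J)$ with $\emptyset\ne J\subseteq N_f$. Write $\tau[\vec e]$ for $f$ applied to leaves $e_i$ at $i\in J$ and to $0$ elsewhere. Write $\tau[\epsilon]$ when all $e_i$ equal $\epsilon$, and put $\omega_\tau(\epsilon)=W(\tau[\epsilon])$.

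A *production* of $\tau$ is a pair $(\tau,\theta)$ with $\theta\in\Theta_f$. In its outcomes, the occurrences of arguments in $J$ are *live*, and all other variables are replaced by $0$. For an outcome $t$, let $t[\epsilon]$ have the leaf $\epsilon$ at every live occurrence.

Consider a node $n$ of $t$ with operator $g$. Let $J'$ be the set of those $j\in N_g$ whose subterm contains a live occurrence. If $J'\neq\emptyset$, the node has the type $\sigma(n)=(g,J')$ and the *weight* $\mathrm{wt}(n)=L(w(n))$. The *type graph* has an edge from $\tau$ to the type of each such node. For a strongly connected component $S$ of this graph, an *$S$-node* is a node whose type lies in $S$.

A production of a type in $S$ is *simple* if every outcome $t$ has exactly one $S$-node, and this node has weight $1$. We then write $\sigma(t)$ for its type. Following [dA97], an *end component* is a nonempty set $\mathcal E$ of simple productions whose set of source types $T(\mathcal E)$ is closed and strongly connected under the edges $\tau\to\sigma(t)$ of $\mathcal E$. Static productions are simple, and end components that share a type can be united. So the sets $T(\mathcal E)$ of the maximal end components partition $S$.

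**Definition 5.1.** A component $S$ is *stable* if it satisfies the following conditions.

- **(C1)** In every outcome of a production of a type in $S$, all $S$-nodes have finite weight.
- **(C2)** There are reals $y_\tau>0$, for $\tau\in S$, such that every production $(\tau,\theta)$ with $\tau\in S$ satisfies
$$y_\tau\ge\mathbb E_{t\sim\theta}\sum_{S\text{-nodes }n}\mathrm{wt}(n)\,y_{\sigma(n)}.$$
- **(C3)** Every maximal end component $\mathcal E$ has the following two properties.
  - (i) In every outcome of a production in $\mathcal E$, each live occurrence $o$ lies in a non-Lipschitz argument $j(o)$ of the $S$-node. All other positions on its path have $L=1$.
  - (ii) There are reals $v_{\tau,i}>0$, for $\tau=(f,J)\in T(\mathcal E)$ and $i\in J$, such that every $(\tau,\theta)\in\mathcal E$ satisfies
  $$v_{\tau,i}\ge\mathbb E_{t\sim\theta}\sum_{\text{occurrences $o$ of }i}v_{\sigma(t),j(o)}.$$

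Condition (C1) forbids recursion inside a non-Lipschitz position. Condition (C2) says that the recursive calls form an at most critical branching process; it parallels the extinction criteria for controlled branching processes (see [ESY12]). Condition (C3) says that a call which can survive forever does not accumulate copies of its arguments.

**Theorem 5.2 (Main theorem).** An operator $f$ of a finite saturated frame is robustly uniformly continuous for $\lambda=1$ if and only if $N_f=\emptyset$ or every component reachable from $(f,N_f)$ is stable. For rational probabilities this is decidable.

The finite entries of $L$ are definable in the real field, and stability is a first-order sentence about them. So decidability follows from [Tar51]. By Corollary 3.3 and Theorem 4.1,

$$\omega_{(f,N_f)}(\epsilon)\le W(f(\epsilon,\dots,\epsilon))\le\omega_{(f,N_f)}(\epsilon)+\epsilon\sum_{i\notin N_f}L_{(f,i)}$$

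when $N_f\ne\emptyset$. It remains to show that $\omega_\tau(0+)=0$ exactly when all components reachable from $\tau$ are stable.

We will use the following *minimum principle*. Suppose that a function $g$ on $T(\mathcal E)$ satisfies $g(\tau)\ge\mathbb E_{t\sim\theta}\,g(\sigma(t))$ for all $(\tau,\theta)\in\mathcal E$. Then $g$ is constant and all these inequalities are equalities, because the set where $g$ is minimal is closed under edges.

### 5.2 Estimates for contexts

An *elementary step* does one of three things:

- it *rewrites* one node $f(\vec u)$ to a random outcome of some $\theta\in\Theta_f$, with $u_i$ at every occurrence of argument $i$;
- it replaces a subterm by $0$;
- it replaces a leaf $e$ by a fair choice between two numbers in $[0,1]$ with mean $e$.

Every result of an elementary step has probability at least $p_*$. A function on weighted terms is *superharmonic* if no elementary step increases its expectation.

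**Lemma 5.3.** $W$ is superharmonic and concave in each leaf. If $G$ is superharmonic, takes values in $[0,1]$ and equals $1$ on broken terms, then $G\ge W$. The last statement also holds if $G$ depends on marks attached to leaves, where marks pass to copies and to new values of a leaf.

*Proof.* Elementary steps are moves, so $W$ is superharmonic. Any $G$ as in the statement, including $W$, is bounded and midpoint concave in each leaf, hence concave. It is nondecreasing in each leaf because it is maximal when that leaf is $1$.

For every context $C$ and move $u\Rightarrow\rho$ we get $G(C[u])\ge\mathbb E_{v\sim\rho}G(C[v])$, by induction on the move. Case (M0) is an elementary step. Case (M1) follows from concavity and monotonicity. In case (M2), first rewrite the root of $u$, then apply the induction hypothesis to each occurrence of a derivative variable in turn. Thus $G\ge W_k$ for all $k$. Marks play no role in this argument. ∎

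The next lemma says that small values in different subterms add up, each multiplied by the factor of its path.

**Lemma 5.4.** For every word $w$ and real $0<M<L(w)$ there is $\eta>0$ with the following property. If the hole of a weighted context $C$ has path $w$, and $W(u)\le\eta$, then

$$W(C[u])\ \ge\ W(C[0])+\Big(M-\frac{W(C[0])}{\eta}\Big)W(u).\tag{5.1}$$

*Proof.* Let $\ell(w)$ be the supremum of those $M$ for which there is $\eta_0\in(0,1]$ such that $W(C_w[u])\ge MW(u)$ whenever $W(u)\le\eta_0$. Lemma 3.4 gives $\ell(w)\ge1$.

*First, (5.1) holds for $M<\ell(w)$.* Put $\eta=p_*\eta_0$, $c=W(C[0])$ and $m=M-c/\eta$. By Lemma 3.4 we may assume $m>0$. The function $G(u)=(W(C[u])-c)/m$ is nonnegative and superharmonic. If $\eta\le W(u)\le\eta_0$, then

$$W(C[u])-c\ge MW(u)-c\ge mW(u),$$

so $G(u)\ge W(u)$ in this range.

Define $H=\min(G,W)$ where $W<\eta$, and $H=W$ elsewhere. Where $W\ge\eta$, the superharmonic inequality for $H$ follows from $H\le W$. Where $W<\eta$, every result of an elementary step has $W<\eta/p_*=\eta_0$. Then $H$ equals the superharmonic function $\min(G,W)$ on the term and on all these results. So $H$ is superharmonic, and Lemma 5.3 gives $H\ge W$. Hence $G(u)\ge W(u)$ whenever $W(u)\le\eta$, which is (5.1).

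*Second, $\ell(w)\ge L(w)$.* We have $\ell(ww')\ge\ell(w)\ell(w')$. Indeed, if $W(C_{w'}[u])$ is below the threshold for $w$, the two estimates compose. Otherwise $W(C_{ww'}[u])$ exceeds that fixed threshold by Lemma 3.4, which suffices as $W(u)\to0$.

Now let $\alpha=(f,i)$ and rewrite the root of $C_\alpha[u]$ by $\theta\in\Theta_f$. An outcome becomes a term $t[u]$ with copies of $u$ at some number $r$ of occurrences $o$. Choose $M_o<\ell(w(o))$ and a common threshold $\eta$. Inserting the copies one at a time, (5.1) gives

$$W(t[u])\ge\sum_o\Big(M_o-\frac{W(t[u])}{\eta}\Big)W(u),\quad\text{that is,}\quad W(t[u])\ge\frac{W(u)\sum_oM_o}{1+rW(u)/\eta}.$$

Since $W(C_\alpha[u])\ge\mathbb E\,W(t[u])$, we obtain $\ell(\alpha)\ge\mathbb E\sum_o\ell(w(o))$. Hence the restriction of $\ell$ to positions solves $y\ge\Phi(y)$, and $\ell\ge L$. ∎

The matching upper estimate is strictly below the linear one. This will decide the critical case. It refines the product bound $1-(1-e)^m$ of [GT14].

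**Lemma 5.5.** Let the hole of $C$ have path $w$ with $K=L(w)<\infty$, and let $W(C[0])\le c<1$. Then

$$W(C[e])\le\psi_K(c,e):=1-(1-c)(1-e)^{K/(1-c)}.$$

Moreover $\psi_K(c,e)<c+Ke$ if $e>0$ and either $c>0$ or $K>1$.

*Proof.* Put $\Psi(c,h)=1-(1-c)\exp(-h/(1-c))$, with value $1$ if $c=1$ or $h=\infty$. This function is nondecreasing in both variables. It is concave because $(r,h)\mapsto r\exp(-h/r)$ is convex.

Consider terms whose marked leaves have paths with finite $L$. This class is closed under elementary steps, since $L\ge\Phi(L)$. Let $u^\circ$ be $u$ with its marked leaves set to $0$, and put

$$h(u)=-\sum_{o\text{ marked}}L(w(o))\log(1-e_o),\qquad G(u)=\Psi(W(u^\circ),h(u)).$$

Rewriting a node, replacing a subterm by $0$, or splitting an unmarked leaf increases neither $W(u^\circ)$ nor $h(u)$ in expectation. By Jensen's inequality it does not increase $G$ either. As a function of a marked leaf $e$, $G$ is constant or has the form $1-A(1-e)^b$ with $A\ge0$ and $b\ge1$, so it is concave. Also $G=1$ on broken terms. Lemma 5.3 gives $W\le G$.

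Apply this to $C[e]$ with only the displayed leaf marked. The strict inequality follows from $1-(1-e)^b<be$ for $b>1$ and $e>0$. ∎

### 5.3 Stability is necessary

For every production $(\tau,\theta)$, outcome $t$ and node of $t$ with type $\sigma$, rewriting and Lemma 3.4 give

$$\omega_\tau(\epsilon)\ge\mathbb E\,W(t[\epsilon]),\qquad \omega_\tau(\epsilon)\ge p_*W(t[\epsilon])\ge p_*\omega_\sigma(\epsilon).\tag{5.2}$$

So the property $\omega_\tau(0+)=0$ passes to all reachable types. Let $S$ be a component whose types have this property. By (5.2), the positive functions $\omega_\tau$, $\tau\in S$, are within constant factors of one another, and $W(t[\epsilon])\to0$ for all outcomes $t$ of their productions.

*Condition (C1).* Suppose that an $S$-node $n$ in an outcome $t$ of a production of $\tau$ has infinite weight. Its subterm in $t[\epsilon]$ has value at least $\omega_{\sigma(n)}(\epsilon)$, and this value tends to $0$. Lemma 5.4 gives $W(t[\epsilon])/\omega_{\sigma(n)}(\epsilon)\to\infty$. This contradicts (5.2) and the comparability of $\omega_\tau$ and $\omega_{\sigma(n)}$.

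*Condition (C2).* In $t[\epsilon]$, replace the subterms at the $S$-nodes by $0$, one at a time and innermost first. By (C1), these subterms lie in Lipschitz arguments of all their ancestors, so the remaining nodes keep their types. The subterm removed at $n$ thus has value at least $\omega_{\sigma(n)}(\epsilon)$. All values involved tend to $0$, so Lemma 5.4 gives

$$\omega_\tau(\epsilon)\ge(1-o(1))\ \mathbb E\sum_{S\text{-nodes }n}\mathrm{wt}(n)\,\omega_{\sigma(n)}(\epsilon).$$

Divide by $\max_{\sigma\in S}\omega_\sigma(\epsilon)$, and let $\epsilon\to0$ along a sequence on which all ratios converge. The limits are positive and satisfy (C2).

*Condition (C3).* Let $\mathcal E$ be a maximal end component. For each position $\beta$ with $L_\beta>1$, fix $M_\beta\in(1,L_\beta)$ and the threshold $\eta_\beta$ of Lemma 5.4. Fix $\epsilon\in(0,1)$ so small that all $\omega_\tau(\epsilon)$, $\tau\in S$, are less than $1$ and less than every $\eta_\beta$. By (5.2) and the minimum principle, $\omega_\tau(\epsilon)$ has a common value $\bar\omega$ on $T(\mathcal E)$.

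Start from $\tau[\epsilon]$, and repeatedly rewrite the current $S$-node by productions in $\mathcal E$. Every term so obtained has value at least $\bar\omega$, by Lemma 3.4. Since $W$ is superharmonic, induction gives:

$$\text{every term so obtained has value exactly }\bar\omega.\tag{5.3}$$

Suppose that an outcome $t$ had a live occurrence outside the non-Lipschitz arguments of its $S$-node. Concavity in that leaf would give $W(t[\epsilon])\ge\epsilon+(1-\epsilon)\bar\omega>\bar\omega$, contrary to (5.3). This proves the first part of (i).

To prove (ii), let $F_{\tau,i}(\eta)$ be the value of $\tau[\epsilon]$ with its $i$-th leaf raised to $\epsilon+\eta$. This function is concave on $[-\epsilon,1-\epsilon]$, equals $\bar\omega$ at $0$, and equals $1$ at $1-\epsilon$. Its right derivative $v_{\tau,i}$ at $0$ is therefore finite and positive.

Let $t$ be an outcome with $r$ occurrences of argument $i$. Let $t_\gamma$ be $t[\epsilon]$ with these leaves raised by $\gamma$, where $0<\gamma<\eta\le1-\epsilon$. By concavity in each leaf, $W(t_\gamma)$ is at least the expected value when each is instead raised by $\eta$, independently with probability $\gamma/\eta$. All resulting terms have value at least $\bar\omega$. Counting any excess only when exactly one leaf is raised, Lemma 3.4 gives

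$$W(t_\gamma)-\bar\omega\ \ge\ \frac\gamma\eta\Big(1-\frac\gamma\eta\Big)^{r-1}\sum_o\big(F_{\sigma(t),j(o)}(\eta)-\bar\omega\big).$$

Also $F_{\tau,i}(\gamma)\ge\mathbb E\,W(t_\gamma)$. Divide by $\gamma$, let $\gamma\to0$, and then let $\eta\to0$. This gives (ii).

It remains to treat the other positions in (i). Those above the $S$-node have $L=1$ because the production is simple. For those below it, form a graph on the pairs $(\tau,i)$, with an edge $(\tau,i)\to(\sigma(t),j(o))$ for each occurrence $o$ of $i$ in an outcome $t$ of a production of $\tau$ in $\mathcal E$.

Every edge of this graph lies on a cycle. To see this, let $R$ be the set of vertices from which the source of a given edge is reachable, and put $g(\tau)=\sum_{(\tau,i)\in R}v_{\tau,i}$. If $(\sigma(t),j)\in R$, then argument $j$ contains a live occurrence, and the source of the corresponding edge is in $R$. Summing (ii) therefore gives $g(\tau)\ge\mathbb E\,g(\sigma(t))$. If the given edge ended outside $R$, this inequality would be strict for its production, contrary to the minimum principle.

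Now suppose that a position $\beta$ with $L_\beta>1$ lies between the $S$-node and a live occurrence. Follow a cycle through the corresponding edge $m$ times. We obtain a term as in (5.3) having a leaf $\epsilon$ below at least $m$ copies of $\beta$. Hence $W(C_{\beta^m}[\epsilon])\le\bar\omega<\eta_\beta$ for all $m$. Lemma 5.4 then gives $W(C_{\beta^m}[\epsilon])\ge M_\beta^m\epsilon$ for all $m$, which is impossible. This completes the proof of (C3). ∎

### 5.4 Stability is sufficient

Put $c_\tau=\omega_\tau(0+)$, and put $c(t)=\lim_{\epsilon\to0}W(t[\epsilon])$ for an outcome $t$. We use induction over the components. Let $S$ be stable, and assume $c_\sigma=0$ for all types outside $S$ that are reachable from $S$. Suppose for contradiction that $c_\tau>0$ for some $\tau\in S$. By (5.2), this then holds for all $\tau\in S$.

**Step 1.** *Every outcome $t$ of a production of a type in $S$ satisfies*

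$$c(t)\le\sum_{S\text{-nodes }n}\mathrm{wt}(n)\,c_{\sigma(n)}.\tag{5.4}$$

*The inequality is strict if $t$ has two or more $S$-nodes, or one of weight greater than $1$.*

For a subterm $g(\vec u)$ of $t[\epsilon]$, Corollary 3.3 and Theorem 4.1 give

$$W(g(\vec u))\le\sum_{j\notin N_g}L_{(g,j)}W(u_j)+\omega_{(g,J')}\Big(\max_{j\in J'}W(u_j)\Big).$$

Here $(g,J')$ is the type of the node, and the last term is absent if it has none. By (C1), the subterms $u_j$ with $j\in J'$ contain no $S$-nodes. By structural induction their values tend to $0$, so the last term has upper limit at most $c_{(g,J')}$. This proves (5.4).

For strictness, choose an $S$-node $n$ with no $S$-node below it, and write $t[\epsilon]=C[u]$ with $u$ the subterm at $n$. Let $c'$ be the sum in (5.4) over the other $S$-nodes. The preceding argument gives $\limsup W(u)\le c_{\sigma(n)}$ and $\limsup W(C[0])\le c'$. If $c'\ge1$, strictness follows from $c(t)\le1$. Otherwise substitution, Lemma 5.5, and the continuity and monotonicity of $\psi$ give

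$$c(t)\le\psi_{\mathrm{wt}(n)}(c',c_{\sigma(n)})<c'+\mathrm{wt}(n)\,c_{\sigma(n)}.$$

**Step 2.** *Let $\mathcal E$ be a maximal end component. Let $c_{\mathcal E}$ be the maximum of $\mathbb E_{t\sim\theta}\,c(t)$ over the productions $(\tau,\theta)\notin\mathcal E$ with $\tau\in T(\mathcal E)$, or $0$ if there are none. Then $c_\tau\le c_{\mathcal E}$ for all $\tau\in T(\mathcal E)$.*

Fix $\gamma>0$. Choose $\eta\in(0,1]$ such that $W(t[\eta])\le c(t)+\gamma$ for the finitely many outcomes $t$ concerned. Let $r\ge1$ bound their numbers of live occurrences. Scale the vector in (C3) so that all $v_{\tau,i}\ge r/\eta$. We prove by induction on $k$ that

$$W_k(\tau[\vec e])\le c_{\mathcal E}+\gamma+\sum_iv_{\tau,i}\,e_i\qquad(\tau\in T(\mathcal E)).\tag{5.5}$$

This is clear for $k=0$ and for broken terms, and (M0) contributes nothing. Any other move from $\tau[\vec e]$ uses a production $(\tau,\theta)$. It leads to an outcome $t[\vec X]$ with random leaves $X_o$ at the live occurrences. Given $t$, a leaf $X_o$ at an occurrence of argument $i$ has mean at most $e_i$.

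If the production is outside $\mathcal E$, then

$$W(t[\vec X])\le c(t)+\gamma+\sum_oX_o/\eta.$$

Indeed, either all $X_o\le\eta$ or the right side exceeds $1$. Taking expectations gives the required bound.

If the production is in $\mathcal E$, then (C3)(i), substitution and Theorem 4.1 remove the contexts above and below the $S$-node:

$$W_k(t[\vec X])\le W_k(\sigma(t)[\vec e\,']),\qquad e'_j=\min\Big(1,\sum_{o:\,j(o)=j}X_o\Big).$$

Apply the induction hypothesis, take expectations, and use (C3)(ii). This proves (5.5). Now let $k\to\infty$, $\vec e\to0$ and $\gamma\to0$, in this order.

**Step 3.** *The contradiction.* Take $y$ from (C2). By (5.2), (C2) and the minimum principle, both $c$ and $y$ are constant on each $T(\mathcal E)$. Put $b=\max_{\tau\in S}c_\tau/y_\tau>0$. Among the types attaining this maximum, let $S^*$ consist of those with the largest $y_\tau$. It is a union of sets $T(\mathcal E)$.

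For each such $\mathcal E$, Step 2 provides a production $(\tau,\theta)\notin\mathcal E$ with $\tau\in T(\mathcal E)$ and

$$by_\tau=c_\tau\le\mathbb E\,c(t)\le\mathbb E\sum_n\mathrm{wt}(n)\,c_{\sigma(n)}\le b\,\mathbb E\sum_n\mathrm{wt}(n)\,y_{\sigma(n)}\le by_\tau.$$

Equality holds throughout. By Step 1, every outcome has at most one $S$-node, and such a node has weight $1$. By equality in the next inequality, its type attains the ratio $b$, so $y_{\sigma(n)}\le y_\tau$. Equality in the last inequality then forces every outcome to have an $S$-node with $y_{\sigma(n)}=y_\tau$. Thus the production is simple and leads only into $S^*$.

Take the productions of all maximal end components in $S^*$, together with these additional productions. A bottom strongly connected component of the resulting graph carries an end component that contains some $\mathcal E$ and its additional production. This contradicts the maximality of $\mathcal E$. Hence $c_\tau=0$ on $S$, and Theorem 5.2 is proved. ∎

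### 5.5 Individual specifications

Theorem 5.2 gives a sufficient condition for each individual PTSS with a finite frame. No decidable condition can be exact at that level. We use the following known fact [Paz71, GO10]. Given rational stochastic $n\times n$ matrices $A_1,\dots,A_m$ and $\chi\in\{0,1\}^n$, it is undecidable whether

$$\nu:=\sup_w(A_w\chi)_1>\tfrac12,$$

where $A_w$ ranges over the finite products of the matrices.

**Theorem 5.6.** For $\lambda=1$, it is undecidable whether an operator of a finite PTSS with two actions and rational probabilities is uniformly continuous. It is also undecidable whether an operator is uniformly continuous in all PTSSs conforming to a given finite, unsaturated frame.

*Proof.* Let $F$ have a binary operator $\|$ with both arguments testable and with targets $\mu_{1,1}\|\delta(x_2)$ and $\delta(x_1)\|\mu_{2,1}$. Its other operators have no testable arguments:

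- a constant $\mathit{nil}$ with no targets;
- $n$-ary operators $r_{j,i}$ with target $\sum_lA_j(i,l)\,\delta(x_l)$;
- an $n$-ary operator $g$ with targets $\delta(x_1)$ and, for each $j$, $\delta(g(r_{j,1}(\vec x),\dots,r_{j,n}(\vec x)))$;
- a unary operator $h$ with target $\delta(g(t_1,\dots,t_n))$, where $t_l=(h(x)\|h(x))\|x$ if $\chi_l=1$, and $t_l=\mathit{nil}$ otherwise.

Let $y(e)$ be the least solution in $[0,1]$ of $y=\nu(1-(1-y)^2(1-e))$. We claim that $W(h(e))=y(e)$.

For the upper bound, evaluate weighted terms by reading $\mathit{nil}$ as $0$, $u\|v$ as $1-(1-u)(1-v)$, $r_{j,i}(\vec u)$ as $(A_j\vec u)_i$, $g(\vec u)$ as $\sup_w(A_w\vec u)_1$, and $h$ as $y$. This evaluation is $1$ on broken terms, and no move increases its expectation. So it bounds $W$.

For the lower bound, $g$ can build any product $A_w$ and then run it. The components of a parallel composition can be played one after another. Hence

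$$W(h(e))\ge\nu\big(1-(1-W(h(e)))^2(1-e)\big),$$

which implies $W(h(e))\ge y(e)$.

The limit $y(0+)$ solves $y=\nu(2y-y^2)$, so it is $0$ if $\nu\le\frac12$. If $\nu>\frac12$ and $e>0$, then $y(e)>0$ and $y(e)\ge\nu(2y(e)-y(e)^2)$, so $y(e)\ge2-1/\nu>0$. By Theorem 3.2, $h$ is uniformly continuous in $P_F$, equivalently in all conforming PTSSs, exactly when $\nu\le\frac12$. ∎

## 6. Application

### 6.1 Standard combinators

Each operator of [GLT16] depends, through its targets, on finitely many operators and targets. So our results apply to it. All positions of the non-recursive operators have $L=1$, which is non-expansiveness. Finite iteration and finite replication have finite $L$. The remaining operators are as follows, where $\mathit{nil}$ denotes the stop process. The second argument of each Kleene star has $L=1$.

| Operator | Inequality for $L$ | Robust Lipschitz factor |
|---|---|---|
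| $x^\omega$, $!x$, first argument of either Kleene star | $L\ge1+\lambda L$ | $1/(1-\lambda)$ |
| $!_px$ | $L\ge1+(1-p)\lambda L$ | $1/(1-(1-p)\lambda)$ |
| $\mathsf{cp}(x)$ | $L\ge2L$ | $\infty$ |

At $\lambda=1$, the first row violates (C3)(i), and $\mathsf{cp}$ violates (C2). For $\lambda<1$, Theorem 4.2 shows that $\mathsf{cp}$ is Hölder continuous.

For $!$ and $!_p$, [GLT16, Section 4] states smaller factors, with $\lambda^2$ in place of $\lambda$. Those factors fail for $\lambda<1$, already in the original calculus. Take

$$s=a.([1-q]\mathit{nil}\oplus[q]b.\mathit{nil}),\qquad t=a.\mathit{nil},\qquad \epsilon=\mathbf d(s,t)=\lambda q,\qquad 0<q<1.$$

After one step, $!s$ enables $b$ with probability $q$ and is otherwise bisimilar to $!s$. The process $!t$ remains bisimilar to $!t$. Hence $\mathbf d(!s,!t)=\lambda(q+(1-q)\mathbf d(!s,!t))$, that is,

$$\mathbf d(!s,!t)=\frac{\epsilon}{1-\lambda+\epsilon}>\frac{\epsilon}{1-\lambda^2+\lambda\epsilon}.$$

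The right side is the published bound. The same pair gives $\mathbf d(!_ps,!_pt)=\epsilon/(1-(1-p)(\lambda-\epsilon))$. Letting $q\to0$ shows that our factors for $!$ and $!_p$ are attained in that calculus.

The discrepancy comes from the bound for interleaving in [GLT16, Section 3.2]. Interleaving two copies of the above pair with disjoint actions gives distance $\epsilon+(\lambda-\epsilon)\epsilon$, which exceeds the stated $\epsilon+\lambda(\lambda-\epsilon)\epsilon$. The qualitative continuity theorems of [GLT16] are unaffected.

### 6.2 Combinators with unbounded expected copying

Let $\lambda=1$ and $0<q<1$. Define unary operators $f,g,h$, each by one rule with premise $x\xrightarrow{a}\mu$, conclusion label $a$, and the target below. Here $\mid$ is synchronous parallel composition.

| Operator | Target | Robustly Lipschitz | Robustly uniformly continuous |
|---|---|---|---|
| $f$ | $(f(\mu)\mid f(\mu)\mid\mu)\oplus_q\delta(\mathit{nil})$ | $q<\frac12$ | $q\le\frac12$ |
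| $g$ | $g(\mu\mid\mu)\oplus_q\delta(\mathit{nil})$ | $q\le\frac12$ | all $q$ |
| $h$ | $h(h(\mu))\oplus_q(\mu\mid\mu)$ | $q\le\frac{2-\sqrt2}4$ | $q\le\frac{2-\sqrt2}4$ |

The Lipschitz column comes from solving $L\ge q(2L+1)$, $L\ge2qL$ and $L\ge qL^2+2(1-q)$ with $1\le L<\infty$. Beyond these ranges each operator has a single type. Only its static productions are simple, so (C3) holds. For $f$, condition (C2) reads $y\ge2qy$. For $g$ it reads $y\ge qy$. For $h$, the inner call has infinite weight, so (C1) fails.

Thus $f$ at $q=\frac12$, and $g$ at every $q>\frac12$, are uniformly continuous without discount, although the expected number of copies they make is infinite.

## 7. Conclusions

For finite frames, robust Lipschitz continuity and robust uniform continuity are now characterized and decidable for every $\lambda\in(0,1]$. For arbitrary frames, Theorem 3.2 gives the optimal distance bound.

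The robust notions disregard action labels, and also the fact that a prefix does not test its arguments. An operator whose continuity depends on either feature can therefore fail our criterion. Theorem 5.6 shows that, for uniform continuity at $\lambda=1$, every decidable sufficient condition must miss some operators. We have not determined the rate at which the modulus of a stable operator tends to $0$, nor an exact criterion for Hölder continuity.
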